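# Global smoothness and breakdown for fully nonlinear parabolic equations driven by the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=F(t,x,u,\nabla u,-(-\Delta)^{\alpha/2}u)$ for all $0<\alpha<2$, where $F$ is only measurable in time and satisfies no convexity condition. Under structure conditions weaker than those used by X. Zhang for $\alpha=1$, we prove that the Cauchy problem always has a global smooth solution if and only if $\alpha\ge1$ or $F$ is affine in the gradient. This settles the case $1<\alpha<2$ left open by Zhang. The theorem also covers bounded uniformly continuous data and equations that are not uniformly elliptic.

## 1. Introduction

Let $d\ge1$, $0<\alpha<2$ and $T<\infty$. Put
$$Lf(x)=-(-\Delta)^{\alpha/2}f(x)=\mathrm{p.v.}\!\int (f(x+y)-f(x))\,\nu(dy),\qquad \nu(dy)=c_{d,\alpha}|y|^{-d-\alpha}dy .$$
For a function $F(t,x,u,p,q)$ on $[0,T]\times\mathbb R^d\times\mathbb R\times\mathbb R^d\times\mathbb R$, we consider
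$$\partial_tu=F[u]:=F(t,x,u,\nabla u,Lu),\qquad u(t_0)=\varphi. \tag{1}$$

We write $\|\cdot\|$ for the supremum norm and $[\cdot]_\beta$ for the Hölder seminorm in $x$, with $[f]_0=\operatorname{osc}f$. Also $\langle z\rangle=(1+|z|^2)^{1/2}$. A *smooth solution* on an interval $I$ is a function $u\in L^\infty_{\rm loc}(I;C^k_b(\mathbb R^d))$, for all $k$, that satisfies the equation in time-integrated form.

### 1.1 Known results

Zhang [Z] proved global smooth solvability for $\alpha=1$ and bounded $\varphi$ with $\nabla\varphi\in\bigcap_{k,\,r>1}W^{k,r}$. His $F$ is measurable in $t$ and smooth in the other variables, with $F_q\ge a_0>0$ and $|F(t,x,u,0,0)|\le\kappa(1+|u|)$. He also assumes the following.

- $F_q$ and $F_p$ are bounded in $C^1$ for bounded $(u,p)$, uniformly in $q$.
- For bounded $u$, $F_u$ is bounded and $|F_x|\le C|p|+h(x)$ with $h\in L^1\cap L^\infty$. Similar bounds hold for higher $x$-derivatives.

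He notes that his method works for $\alpha<1$ if $F$ does not depend on $p$, and describes two obstructions to it for $1<\alpha<2$.

The other closest results known to me are these.

- Droniou and Imbert [DI] treat semilinear equations with $\alpha>1$. Silvestre [S2] proves $C^{1,\beta}$ regularity for Hamilton–Jacobi and Isaacs equations of order one.
- For **concave, uniformly elliptic** nonlocal parabolic equations, classical regularity is due to Chang-Lara and Dávila [CD], Dong and H. Zhang [DZ], and Dong, Jin and H. Zhang [DJZ]. The nonlinear estimates assume continuity in time. Time-measurable coefficients are treated in [DJZ] for linear equations.
- Chowdhury, Jakobsen and Krupski [CJK] obtain classical solutions of $u_t=A(Lu)+f$ for convex, time-independent $A$ and time-regular $f$. They allow an additional convex $H(\nabla u)$ when $\alpha>1$.
- Without convexity, Chang-Lara and Kriventsov [CK] prove Hölder continuity of $u_t$ for uniformly elliptic equations with time-regular data. In that situation one can recover $Lu$ by inverting $F$. This is not available when $F$ is only measurable in $t$.
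- For $\alpha<1$, singularities form in the fractal Burgers equation, which corresponds to $d=1$ and $F=q-p^2/2$ [ADV, KNS]; see also [S2].

### 1.2 Results

All bounds and limits below are uniform in $(t,x)$ and in the variables restricted to bounded sets. They are required for every $R>0$.

**(H0)** $F$ is Borel, and is $C^\infty$ in $(x,u,p,q)$. On $\{|u|,|p|,|q|\le R\}$, $F$ and each of these derivatives is bounded, and $\inf F_q>0$.

**(H1)** $\operatorname{sgn}(u)F(t,x,u,0,0)\le\kappa(1+|u|)$. On $\{|u|\le R\}$,
$$F_q\ge\lambda_R>0,\qquad F_u\le C_R,\qquad |F_x|/F_q=o(\rho^{1+\alpha})\quad\text{as }\rho=|p|+|q|^{1/\alpha}\to\infty .$$

For $\alpha\ge1$ we use **either one** of the following conditions on $\{|u|,|p|\le R\}$.

**(U)** $F_q+|F_p|\le C_R$ and $|F_x|+|F_u|\le C_R\langle q\rangle$.

**(N)** For some $m\ge0$, with $\xi=(x,u,p)$,
$$F_q\ge\lambda_R\langle q\rangle^m,\qquad |D_\xi F|+|D^2_\xi F|\le C_R\langle q\rangle^{m+1},\qquad |F_{pp}|=o(\langle q\rangle^{m+1})\ \text{ as }|q|\to\infty .$$
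When $\alpha=1$, condition (N) also requires
$$F_q+|D_\xi F_q|+\langle q\rangle|F_{qq}|\le C_R\langle q\rangle^m,\qquad |F_{pq}|=o(\langle q\rangle^m).$$

**Theorem A.** *Assume (H0) and (H1). If $\alpha\ge1$, assume also (U) or (N). The following are equivalent.*

*(a) Either $\alpha\ge1$, or $F(t,\cdot)$ is affine in $p$ for almost every $t$.*

*(b) For all $t_0\in[0,T)$ and $\varphi\in C_b^\infty$, problem (1) has a smooth solution on $[t_0,T]$.*

*(c) For all $t_0\in[0,T)$ and all bounded uniformly continuous $\varphi$, problem (1) has a solution $u\in C([t_0,T];C_b)$ that is smooth on $(t_0,T]$.*

*These solutions are unique and satisfy*
$$1+\|u(t)\|\le e^{\kappa(t-t_0)}(1+\|\varphi\|). \tag{2}$$
*For $t\ge t_0+\tau$, the norm $\|\nabla^ku(t)\|$ is bounded in terms of $k,\tau,d,\alpha,T,F$ and $\|\varphi\|$ only.*

**Theorem B.** *Let $\alpha<1$ and assume (H0) and (H1). For almost every $t_0$ at which $F(t_0,\cdot)$ is not affine in $p$, there are data $\varphi\in C_c^\infty$ whose smooth solutions have arbitrarily short lifespans. For these solutions $u,\nabla u,Lu$ stay bounded, while $\nabla^2u$ does not. If $F$ is independent of $t$ and not affine in $p$, this holds for every $t_0<T$.*

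**Theorem C.** *Assume only (H0) and (a). A smooth solution can be continued as long as $\|u\|+\|\nabla u\|+\|Lu\|$ stays bounded. Moreover, for time-independent $F$ satisfying (H0) and (H1), statements (a) and (b) are equivalent without (U) or (N).*

### 1.3 What is new

1. Zhang's hypotheses imply (H0), (H1) and (U). His theorem therefore holds verbatim for **every $\alpha\in[1,2)$**. His integrability conclusion is recovered in §8. No convexity or time regularity is needed.

2. Uniform ellipticity is not needed. For $\alpha>1$, Theorem A covers $A(t,q)+H(t,p)+f(t,x)$ with $A_q\ge\lambda>0$ and **arbitrary growth** of $A$ and $H$. For $\alpha\ge1$ it covers $a(t,x)(q+q^3)+H(t,p)$ with $a\ge\lambda$. Even $a(t,x)q$ is outside the hypotheses of [Z]. The initial data need neither derivatives nor decay.

3. For $\alpha<1$, **every** nonlinear dependence on the gradient causes breakdown, in every dimension. This gives the exact classification in Theorem A.

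I do not know whether the alternative "(U) or (N)" can be dropped for time-dependent $F$.

## 2. Tools

Throughout, $w=\nabla u$ and $q=Lu$. We write $\zeta_r$ for a standard mollifier supported in $B_r$. For scalar or tensor-valued $f$, put
$$\Gamma[f](x)=\int|f(x+y)-f(x)|^2\,\nu(dy),\qquad\text{so that}\quad L|f|^2=2f\cdot Lf+\Gamma[f].$$

For a smooth solution on $[t_0,t_1)$, a quantity is called **controlled** if, for every $\tau>0$, it is bounded on $[t_0+\tau,t_1)$ in terms of $\tau,d,\alpha,T,F$ and the bounds explicitly assumed. Such statements can be chained by restarting slightly later. Since the solution is smooth near $t_0$, a controlled norm is also bounded on all of $[t_0,t_1)$.

### 2.1 Quoted estimates

Let $v$ be Lipschitz from $[s,t]$ into every $C^k_b$, and let $a$ be measurable with $0<\lambda\le a\le\Lambda$.

**(DG)** Suppose $v_t=\mathrm{p.v.}\int a(t,x,x+y)(v(x+y)-v(x))\,\nu(dy)$, where $a$ is symmetric in its two space variables. Then
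$$[v(t)]_{\beta_0}\le C(t-s)^{-\beta_0/\alpha}\operatorname*{osc}_{[s,t]\times\mathbb R^d}v ,$$
where $\beta_0\in(0,1)$ and $C$ depend only on $d,\alpha,\lambda,\Lambda$. The exponent $\beta_0$ may be decreased. This is the nonlocal De Giorgi theorem; see [CCV], and [L, Theorem 1.1 with $p=2$] for this form.

**(KS)** Suppose $\alpha=1$ and $v_t=a(t,x)Lv+b\cdot\nabla v+f$ with $|b|\le\Lambda$. Then
$$[v(t)]_{\beta_1}\le C(t-s)^{-\beta_1}\big(\sup|v|+(t-s)\sup|f|\big),$$
where $\beta_1\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$. This is the rescaled form of [SS, Theorem 1.1]; see also [S2].

We use elementary interpolation inequalities freely. We also use the following classical estimates (see [S1, §2]), for $1<\alpha<2$, $0<\gamma<\alpha-1$ and $0<\beta<2-\alpha$:
$$[\nabla f]_\gamma\le C(\|f\|+\|Lf\|),\qquad [\nabla f]_{\alpha-1+\beta}\le C(\|f\|+\|Lf\|+[Lf]_\beta). \tag{3}$$

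### 2.2 Computing at a maximum

**Lemma 1.** *Let $X$ be $\mathbb R^d$ or a closed ball. Let $z,g$ be bounded Borel functions on $I\times X$, continuous in $x$, with $z(t,x)-z(s,x)=\int_s^tg(\tau,x)\,d\tau$. Then $M(t)=\sup_Xz(t,\cdot)$ is Lipschitz. For almost every $t$ there is a maximizing sequence $x_n$ of $z(t,\cdot)$ with $M'(t)\le\lim g(t,x_n)$.*

*Proof.* Put $h_\delta(t)=\sup\{g(t,x):z(t,x)>M(t)-\delta\}$. This is measurable, since rational $x$ suffice. If $t-s$ is small, a near-maximizer at time $t$ is within $\delta$ of the supremum throughout $[s,t]$. Hence $M(t)-M(s)\le\int_s^th_\delta$, and $M'\le h_\delta$ almost everywhere. Now let $\delta=1/n\to0$. ∎

For smooth solutions we may therefore **compute as if the supremum were attained**. Indeed, fix $t$ and translate $u(t,\cdot)$ and $F(t,\cdot)$ by $x_n$. A subsequence converges in $C^\infty_{\rm loc}$, and the limit has the same bounds. All terms involving $L$ or $\Gamma$ converge by dominated convergence.

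We also use the following ODE fact. If $M$ is locally Lipschitz and $M'\le-cM^{1+\sigma}$ almost everywhere on $\{M\ge C\}$, with $c,\sigma>0$, then
$$M(t)\le\max\Big\{C,\ \min\big(M(t_0),(c\sigma(t-t_0))^{-1/\sigma}\big)\Big\}. \tag{4}$$

The next lemma is a variant of the nonlinear lower bounds of Constantin and Vicol [CV].

**Lemma 2.** *Let $f\in C_b^\infty$, $0\le\beta<\min(1,\alpha)$ and $[f]_\beta\le K$. Given $x$, define $\ell\ge1$ by $\ell^{2+\alpha-2\beta}=1+\Gamma[\nabla f](x)$. Then*
$$|\nabla f(x)|\le C\ell^{1-\beta},\qquad |Lf(x)|\le C\ell^{\alpha-\beta},\qquad C=C(d,\alpha,\beta,K).$$

*Proof.* Write $\Gamma=\Gamma[\nabla f](x)$. Comparing $\nabla f$ with $\zeta_r*\nabla f$ gives
$$|\nabla f(x)|\le C(r^{\alpha/2}\Gamma^{1/2}+Kr^{\beta-1}).$$
The part of $Lf(x)$ coming from $B_r$ equals
$$\int_0^1\!\int_{B_r}y\cdot(\nabla f(x+sy)-\nabla f(x))\,\nu(dy)\,ds .$$
By Cauchy–Schwarz and the homogeneity of $\nu$, its absolute value is at most $Cr^{1-\alpha/2}\Gamma^{1/2}$. The remaining part is bounded by $CKr^{\beta-\alpha}$. Take $r=1/\ell$. ∎

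## 3. Local theory and higher derivatives

In this section only (H0) is assumed. We use Bernstein's method; see [CDV] for other nonlocal versions of it.

Let $u$ be a smooth solution of $u_t=\varepsilon\Delta u+F[u]$ with $\varepsilon\ge0$. Then $W=\nabla^ku$ satisfies
$$W_t=\varepsilon\Delta W+F_qLW+F_p\cdot\nabla W+\mathcal R_k .$$
Here $\mathcal R_1=F_x+F_uw$. For $k\ge2$, set $U=(x,u,w,q)$. Then $\mathcal R_k$ is $F_uW$ plus a sum of derivatives of $F$ multiplied by products $\prod_i\nabla^{j_i}U$, where $1\le j_i\le k-1$ and $\sum j_i=k$. At a maximum point of $|W|$,
$$\partial_t|W|^2\le-F_q\Gamma[W]+2W\cdot\mathcal R_k. \tag{5}$$

**Proposition 3.** *If $\|u(t)\|_{C^2}\le K$, then every $\|\nabla^ku\|$ is controlled. It is also bounded up to $t_0$ in terms of $K$ and $\|\varphi\|_{C^k}$. Both bounds are independent of $\varepsilon$.*

*Proof.* Let $k\ge3$, and assume inductively that $\|u\|_{C^{k-1}}$ is bounded. At a maximum point of $|W|$, apply Lemma 2 to $f=\nabla^{k-1}u$ with $\beta=0$. This gives $\|W\|\le C\ell$ and $|\nabla^{k-1}q|\le C\ell^\alpha$ at that point. In addition,
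$$\|\nabla^{k-2}q\|\le C\|\nabla^{k-2}u\|^{1-\alpha/2}\|W\|^{\alpha/2}\le C\ell^{\alpha/2}.$$
Thus $|\nabla^jU|$ is bounded by $C$ for $j\le k-3$, by $C\ell^{\alpha/2}$ for $j=k-2$, and by $C\ell^{\max(1,\alpha)}$ for $j=k-1$.

A product containing a factor of order $k-1$ has just one other factor, of order one. Any other product has at most three factors of order $k-2$. Therefore
$$|\mathcal R_k|\le C\ell^{\alpha/2+\max(1,\alpha)} .$$
This exponent is less than $1+\alpha$, whereas $\Gamma[W]=\ell^{2+\alpha}-1$. So (5) gives $\frac d{dt}\|W\|\le-c\|W\|^{1+\alpha}$ when $\|W\|$ is large. Apply (4). ∎

**Proposition 4.** *For $\varphi\in C_b^\infty$, problem (1) has a unique local smooth solution. It can be continued as long as $\|u\|_{C^2}$ is bounded.*

*Proof.* For $\varepsilon>0$, the equation $u_t=\varepsilon\Delta u+F[u]$ is semilinear, because $F[\cdot]$ has order $\max(1,\alpha)<2$. More precisely, $F[\cdot]$ is locally Lipschitz from $C^2_b$ to $C^\sigma_b$ for small $\sigma>0$, and $\|e^{\varepsilon t\Delta}\|_{C^\sigma\to C^2}\le C_\varepsilon t^{-1+\sigma/2}$. Duhamel's formula gives a solution $u^\varepsilon$, which exists as long as its $C^2$ norm is bounded. It is smooth by the usual bootstrap.

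While $\|u^\varepsilon\|_{C^2}\le\|\varphi\|_{C^2}+1$, Proposition 3 bounds all higher norms uniformly in $\varepsilon\le1$. It therefore bounds $\|\partial_tu^\varepsilon\|_{C^2}$. So the $C^2$ bound persists for a time independent of $\varepsilon$, and Arzelà–Ascoli gives a smooth solution of (1). The continuation statement follows from Proposition 3 with $\varepsilon=0$.

At a positive maximum of the difference $u_1-u_2$ of two solutions, $\nabla u_1=\nabla u_2$ and $Lu_1\le Lu_2$. Hence
$$\|u_1(t)-u_2(t)\|\le e^{C(t-s)}\|u_1(s)-u_2(s)\|, \tag{6}$$
where $C$ is an upper bound for $F_u$ on the relevant range. This proves uniqueness. ∎

From now on $\varepsilon=0$ in the equation.

**Proposition 5.** *Suppose $\|u\|+\|w\|\le K$ and one of the following holds:*

*(i) $\alpha<1$ and $F(t,\cdot)$ is affine in $p$ for almost every $t$;*

*(ii) $\alpha\ge1$ and $[w]_\beta\le K$ for some $\beta\in(\alpha-1,1)$.*

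*Then $\|\nabla^2u\|$ is controlled.*

*Proof.* In both cases $q$ is bounded. Put $\beta=0$ in case (i). At a maximum point of $|W|=|\nabla^2u|$, Lemma 2 with $f=w$ gives
$$|W|\le C\ell^{1-\beta},\qquad|\nabla q|\le C\ell^{\alpha-\beta},\qquad\Gamma[W]=\ell^{2+\alpha-2\beta}-1 .$$

In case (i), $F_q$ is a positive affine function of $p\in\mathbb R^d$. Hence $F_{pq}=0$, as well as $F_{pp}=0$. Consequently
$$|W||\mathcal R_2|\le C|W|(1+|W|+|\nabla q|^2)\le C(\ell^2+\ell^{1+2\alpha}),$$
and both exponents are less than $2+\alpha$.

In case (ii), $|W||\mathcal R_2|\le C\ell^{1+2\alpha-3\beta}$. This exponent is less than $2+\alpha-2\beta$ because $\beta>\alpha-1$.

In either case (5) gives $\frac d{dt}\|W\|\le-c\|W\|^{1+\alpha}$ for large $\|W\|$. Apply (4). ∎

## 4. The gradient bound

**Proposition 6.** *Under (H0) and (H1), every smooth solution satisfies (2). Moreover, $\|w\|$ is controlled and $\|w(t)\|\le\max(C,\|\nabla\varphi\|)$. The constants depend on $\varphi$ only through $\|\varphi\|$.*

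*Proof.* At a positive maximum of $u$ we have $w=0$ and $q\le0$, so $u_t\le\kappa(1+u)$. Negative minima are treated in the same way. This gives (2).

At a maximum point of $|w|$, Lemma 2 with $f=u$ and $\beta=0$ gives $|w|+|q|^{1/\alpha}\le C\ell$. By (H0) and (H1), for each $\eta>0$,
$$|F_x|\le F_q(\eta\ell^{1+\alpha}+C_\eta),\qquad F_u\le CF_q .$$
Thus (5) yields
$$\partial_t|w|^2\le F_q\big(-\ell^{2+\alpha}+C\eta\ell^{2+\alpha}+C_\eta\ell^2\big).$$
Fix $\eta$ small. Since $F_q\ge\lambda_R$, we obtain $\frac d{dt}\|w\|\le-c\|w\|^{1+\alpha}$ for large $\|w\|$. Apply (4). ∎

## 5. A Hölder estimate without convexity or time regularity

**Proposition 7.** *Let $1\le\alpha<2$ and assume (H0). Suppose that $|u|,|w|\le R$ and that $q$ takes values in a closed interval $J$, possibly $\mathbb R$. Suppose that for $|u|,|p|\le R$ and $q\in J$,*
$$0<\lambda\le F_q\le\Lambda,\qquad|F_p|\le\Lambda,\qquad|F_x|+|F_u|\le\Lambda\langle q\rangle .$$
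*Then $[w]_\beta$ is controlled for some $\beta=\beta(d,\alpha,\lambda,\Lambda)\in(\alpha-1,1)$.*

For $\alpha>1$ the idea is to freeze $(x,u,w)$ and apply $L$. This gives a nonlocal filtration equation, as studied in [VPQR], which has divergence form whatever the time dependence. We then compare with the frozen equation, in the manner of Campanato and Caffarelli.

*Proof.* Take $t_0=0$. If $\alpha=1$, put $Y=[w]_{\beta_1}$. If $\alpha>1$, take $\beta_0<2-\alpha$ in (DG) and put
$$\gamma=\min\{\beta_0/10,(\alpha-1)/2\},\qquad Y=[q]_\gamma .$$
We shall prove
$$Y(t)\le\tfrac18S+Ct^{-2},\qquad S:=\sup_{[t/2,t]}Y. \tag{7}$$
This suffices. For $t'<t_1$, the finite number $X=\sup_{t\le t'}t^2Y(t)$ then satisfies $X\le X/2+C$. So $Y$ is controlled, and (3) finishes the proof when $\alpha>1$.

**The case $\alpha=1$.** Apply (KS) to the components of $w$ on $[t/2,t]$. For every $\eta>0$, the source term satisfies $\|\mathcal R_1\|\le C(1+\|q\|)\le\eta S+C_\eta$. Taking $\eta$ small gives (7).

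**The case $\alpha>1$.** Fix $t$ and set
$$N=1+\sup_{[t/2,t]}\|q\|,\qquad r_0=\min\{1,(t/2)^{1/\alpha}\}.$$
Let $x_0\in\mathbb R^d$, $0<r\le r_0$ and $\theta\ge1$. Put $s_0=t-r^\alpha$ and $\omega(x)=\langle(x-x_0)/r\rangle$. Constants denoted by $C$ do not depend on $x_0$ or $r$, nor on $\theta$ until it is fixed.

*Step 1: the frozen problem.* Choose a smooth cutoff $0\le\chi\le1$, equal to one on $B_1$ and supported in $B_2$. Define
$$g(x)=q(s_0,x_0)+\chi\Big(\frac{x-x_0}{\theta^4r}\Big)\big(q(s_0,x)-q(s_0,x_0)\big).$$
Then $g$ takes values in $J$, and
$$\operatorname{osc}g\le CS(\theta^4r)^\gamma,\qquad|q(s_0)-g|\le Sr^\gamma\theta^{4\gamma-4}\omega. \tag{8}$$
Let $B(s,\cdot)=F(s,x_0,u(s,x_0),w(s,x_0),\cdot)$. Consider
$$v_s=B(s,g+Lv),\qquad v(s_0)=0 .$$
This equation satisfies (H0), so it has a local smooth solution. The function $Q=g+Lv$ solves $Q_s=L[B(s,Q)]$.

Since $B(s,\cdot)$ is increasing, the maximum principle gives $\inf g\le Q\le\sup g$. The equation for $Q$ has the form in (DG), with symmetric coefficient
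$$a(s,x,y)=\int_0^1B_q\big(s,\sigma Q(s,x)+(1-\sigma)Q(s,y)\big)\,d\sigma\in[\lambda,\Lambda].$$
Thus $v$ and $Lv$ are bounded, and $[Lv]_{\beta_0}$ is bounded away from $s_0$. By (3) and Propositions 5 and 4, $v$ exists on all of $[s_0,t]$. By (DG) and (8),
$$[Q(t)]_{\beta_0}\le CS\theta^{4\gamma}r^{\gamma-\beta_0}. \tag{9}$$

*Step 2: comparison.* Put $z=u-u(s_0)-v$. Then $z(s_0)=0$ and
$$q=Q+Lz+(q(s_0)-g). \tag{10}$$
By (3), $[w]_\gamma\le CN$. Hence
$$|F[u]-B(s,q)|\le CN(|x-x_0|+|x-x_0|^\gamma)\le CNr^\gamma\omega .$$
Write $B(s,q)-B(s,Q)=\tilde a\,(q-Q)$ with $\lambda\le\tilde a\le\Lambda$. Using (8) and (10), we get
$$|z_s-\tilde aLz|\le E\omega,\qquad E:=Cr^\gamma(N+S\theta^{4\gamma-4}).$$

Because $\alpha>1$, we have $|L\omega|\le Cr^{-\alpha}$. For a fixed large $C_1$, the function
$$\Psi=E(s-s_0+r^\alpha)(\omega+C_1)$$
therefore satisfies $\Psi_s-\tilde aL\Psi\ge E\omega$ on $[s_0,t]$. The functions $\pm z-\Psi$ attain their spatial maxima in a fixed ball. Lemma 1 shows that these maxima do not increase. Consequently
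$$|z(t)|\le CEr^\alpha\omega. \tag{11}$$

*Step 3: closing the estimate.* Let $\phi$ be a standard Littlewood–Paley function, with Fourier transform supported in an annulus, and set $\phi_h=h^{-d}\phi(\cdot/h)$. For bounded continuous $f$,
$$[f]_\gamma\le C\sup_{h>0}h^{-\gamma}\|\phi_h*f\| .$$
Take $h=r/\theta$. We have $\phi_h*Lz=h^{-\alpha}(L\phi)_h*z$, and $L\phi$ is a Schwartz function. Convolving (10) with $\phi_h$ and using (8), (9) and (11) gives
$$h^{-\gamma}|\phi_h*q(t)(x_0)|\le CS\theta^{5\gamma-\beta_0}+C\theta^{\alpha+\gamma}(N+S\theta^{4\gamma-4}).$$
Both $5\gamma-\beta_0$ and $\alpha+5\gamma-4$ are at most $-\beta_0/2$.

This covers all $h\le r_0/\theta$. For larger $h$ we use $\|\phi_h*q\|\le CN$. Fixing $\theta$ large, we obtain
$$[q(t)]_\gamma\le\tfrac1{16}S+Ct^{-\gamma/\alpha}N .$$
Finally, $\|q\|\le\rho^\gamma[q]_\gamma+C\rho^{-\alpha}\|u\|$ for every $\rho>0$. Taking $\rho=\eta t^{1/\alpha}$ with $\eta$ small gives
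$$[q(t)]_\gamma\le\tfrac18S+Ct^{-1-\gamma/\alpha},$$
which implies (7). ∎

## 6. A bound for $Lu$ without uniform ellipticity

**Lemma 8.** *Let $1<\alpha<2$ and $u\in C_b^\infty$. At every point and for every $r>0$,*
$$\Gamma[w]\le C\big(r^{2\alpha-2}\Gamma[q]+r^{-\alpha}\|w\|^2\big).$$

*Proof.* By translation and scaling, we may work at the origin with $r=1$. Let $P$ be a smooth low-frequency cutoff, and let $\mathcal K$ be the kernel of $\nabla L^{-1}(1-P)$. This multiplier is a smooth odd symbol of order $1-\alpha$. So $\mathcal K$ is odd, integrable and rapidly decreasing at infinity. For fixed $0<\delta<\min(\alpha-1,1-\alpha/2)$, the standard kernel bounds give
$$|\nabla^j\mathcal K(y)|\le C|y|^{\delta-d-j},\qquad j=0,1 .$$

Set $g=q-q(0)$ and $A=\Gamma[q](0)^{1/2}$. Then $w=Pw+\mathcal K*g$, and
$$\Big(\rho^{-d}\int_{B_\rho}g^2\Big)^{1/2}\le CA\rho^{\alpha/2}\qquad\text{for all }\rho>0 .$$
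Split $g=g_1+g_2$ with $g_1=g1_{B_{2\rho}}$. Young's inequality and a dyadic decomposition give
$$\Big(\rho^{-d}\int_{B_\rho}|\mathcal K*g_1|^2\Big)^{1/2}+|\mathcal K*g_1(0)|\le CA\rho^{\delta+\alpha/2}.$$
For $y\in B_\rho$, since $\delta+\alpha/2<1$,
$$|\mathcal K*g_2(y)-\mathcal K*g_2(0)|\le C\rho\int_{|z|\ge2\rho}|z|^{\delta-d-1}|g(z)|\,dz\le CA\rho^{\delta+\alpha/2}.$$
Summing over $\rho=2^{-j}\le1$ yields
$$\int_{B_1}|\mathcal K*g(y)-\mathcal K*g(0)|^2\,\nu(dy)\le CA^2 .$$
The term $Pw$ and the region $|y|>1$ contribute at most $C\|w\|^2$. ∎

**Proposition 9.** *Let $1\le\alpha<2$ and assume (H0) and (N). If $|u|,|w|\le R$, then $\|q\|$ is controlled.*

*Proof.* Put $\psi(p)=1-\mu|p|^2$. We take $\mu=0$ if $\alpha>1$. If $\alpha=1$, a small $\mu\in(0,1/(2R^2))$ is chosen below. Let $M(t)=\|q/\psi(w)\|$. By (4), it suffices to prove $M'\le-cM^3$ for large $M$.

We compute at a maximum point, taken to be the origin. The substitution $u\to-u$, $F\to-F(t,x,-u,-p,-q)$ preserves (N). So we may assume that $q\le M\psi(w)$, with equality at $0$. Set
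$$\xi(y)=(y,u(y),w(y)),\qquad G(\xi)=F(t,\xi,M\psi(p)),\qquad Z(y)=G(\xi(y))-F[u](y).$$
Then $Z\ge0$ and $Z(0)=0$. At the origin we therefore have
$$\nabla q=M\,\nabla^2u\,\nabla\psi,\qquad w_t=\nabla (F[u])=G_x+G_uw+\nabla^2u\,G_p .$$
Write $\delta_yf=f(y)-f(0)$. Then
$$q_t=L(F[u])=G_uq+G_p\cdot\nabla q+\int\mathcal T\,d\nu-\int Z\,d\nu,$$
where
$$\mathcal T(y)=G(\xi(y))-G(\xi(0))-1_{|y|\le1}G_x\cdot y-G_u\,\delta_yu-G_p\cdot\delta_yw .$$

In the expression $\psi\,\partial_t(q/\psi)=q_t-M\nabla\psi\cdot w_t$, the two terms containing $G_p$ cancel because $\nabla^2u$ is symmetric. By (N), $|DG|+|D^2G|\le CM^{m+1}$ on $\{|u|,|p|\le R\}$. Hence
$$\psi M'\le CM^{m+2}+\int\mathcal T\,d\nu-\int Z\,d\nu. \tag{12}$$

**The case $\alpha>1$.** Put $D=\int(M-q)\,d\nu$. Since $|q|\le M$ and $F_q\ge\lambda_R\langle q\rangle^m$,
$$\int Z\,d\nu\ge cM^mD,\qquad\Gamma[q](0)\le2MD .$$
We have $|\zeta_r*q|\le Cr^{1-\alpha}\|w\|$. Choose $r=(C_2/M)^{1/(\alpha-1)}$, with $C_2$ so large that this is at most $M/2$. Then
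$$M/2\le M-\zeta_r*q(0)\le Cr^\alpha D .$$
It follows that $D\ge cMr^{-\alpha}\ge cM^3$ for $M\geq1$. Lemma 8 with this $r$ gives
$$M\,\Gamma[w](0)\le CD .$$

Fix $\eta>0$. For large $M$, Taylor's formula and the condition on $F_{pp}$ give
$$\mathcal T(y)\le M^{m+1}(\eta|\delta_yw|^2+C_\eta|y|^2)\qquad(|y|\le1).$$
For $|y|>1$ we have $\mathcal T(y)\le CM^{m+1}|y|$, which is integrable there. Thus (12) becomes
$$M'\le M^m(C_\eta M^2+C\eta D-cD).$$
Taking $\eta$ small and then $M$ large proves the claim.

**The case $\alpha=1$.** Here $M/2\le M\psi(p)\le M$, and
$$G_{pp}=F_{pp}+M(F_{pq}\otimes\nabla\psi+\nabla\psi\otimes F_{pq})+M^2F_{qq}\nabla\psi\otimes\nabla\psi-2\mu MF_qI .$$
By (N), $G_{pp}\le M^{m+1}(o(1)+C\mu^2-c\mu)I$, with $c$ and $C$ independent of $\mu$. Fix $\mu$ small. Then $G_{pp}\le-cM^{m+1}I$ for large $M$, so
$$\mathcal T(y)\le M^{m+1}(C|y|^2-c|\delta_yw|^2)\qquad(|y|\le1).$$
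For $|y|>1$ we have $|\mathcal T|\le CM^{m+1}$, since now $|F|\le C\langle q\rangle^{m+1}$. Therefore
$$\psi M'\le M^{m+1}(CM-c\,\Gamma[w](0)).$$
Lemma 2 gives $M/2\le q(0)\le C(1+\Gamma[w](0))^{1/3}$, and the claim follows. ∎

## 7. Breakdown: proof of Theorem B

We use the comparison principle for bounded uniformly continuous viscosity solutions of $v_s=H(\nabla v)$, and the Hopf–Lax formula [E, Chapter 10]. The link between regularity and time reversibility of such solutions appears in [BCJS].

By Lebesgue differentiation in separable Banach spaces, almost every $t_0$ satisfies
$$\frac1\tau\int_{t_0}^{t_0+\tau}\sup_{|x|,|u|,|p|,|q|\le R}|F(t,\cdot)-F(t_0,\cdot)|\,dt\to0\quad\text{as }\tau\downarrow0,\text{ for all }R. \tag{13}$$
If $F$ is independent of time, every $t_0$ does.

Fix such a $t_0$ at which $F$ is not affine in $p$. After a translation in $x$, there are $u_0,p_0,q_0$, a unit vector $e$ and $\delta>0$ with the following property. Setting
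$$H(p)=F(t_0,0,u_0,p,q_0),\qquad h(\sigma)=H(p_0+\sigma e),$$
we have $h''\ne0$ on $[-\delta,\delta]$.

Choose $\varphi_0\in C_c^\infty$ with $(\varphi_0,\nabla\varphi_0,L\varphi_0)(0)=(u_0,p_0,q_0)$. The last value can be adjusted by adding a bump supported away from $0$. With $\chi$ as in §5, put
$$\varphi_\varepsilon=\varphi_0+\varepsilon\delta\,\chi(x)\cos(e\cdot x/\varepsilon).$$
Suppose, for a contradiction, that along a sequence $\varepsilon\to0$ the corresponding smooth solutions $u_\varepsilon$ exist on a fixed interval $[t_0,t_0+\tau]$.

*Step 1: rescaling.* By Proposition 6, $u_\varepsilon$ and $\nabla u_\varepsilon$ are uniformly bounded. Since $\alpha<1$,
$$\|Lf\|\le C\|f\|^{1-\alpha}\|\nabla f\|^\alpha .$$
So $Lu_\varepsilon$ and $\partial_tu_\varepsilon$ are uniformly bounded as well. It follows that
$$\|u_\varepsilon(t_0+\varepsilon s)-\varphi_0\|\le C\varepsilon(1+s),\qquad\|Lu_\varepsilon(t_0+\varepsilon s)-L\varphi_0\|\le C(\varepsilon(1+s))^{1-\alpha}. \tag{14}$$

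The functions $v_\varepsilon(s,y)=\varepsilon^{-1}(u_\varepsilon(t_0+\varepsilon s,\varepsilon y)-u_0)$ are uniformly Lipschitz. A subsequence converges locally uniformly on $[0,\infty)\times\mathbb R^d$ to a Lipschitz function $v$ with
$$v(0,y)=p_0\cdot y+\delta\cos(e\cdot y),\qquad|v(s,y)-p_0\cdot y|\le C(1+s).$$

*Step 2: the limit solves the equation in both time directions.* Fix $R$. By (13) and (14),
$$E_\varepsilon(s):=\int_0^s\sup_{B_R}|\partial_sv_\varepsilon-H(\nabla v_\varepsilon)|\,ds'\to0$$
locally uniformly in $s$. For $y\in B_R$, the increment of $v_\varepsilon-E_\varepsilon$ over any time interval is at most the integral of the continuous function $H(\nabla v_\varepsilon)$ over that interval.

Consequently, if a $C^1$ function $\Theta$ touches $v_\varepsilon-E_\varepsilon$ at an interior point, from above **or** from below, then $\Theta_s\le H(\nabla\Theta)$ there. To see this, use an interval ending at the contact time in the first case, and one starting there in the second. The opposite inequality holds for $v_\varepsilon+E_\varepsilon$.

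Passing to the limit at strict extrema, we find that $\Theta_s=H(\nabla\Theta)$ at every interior local extremum of $v-\Theta$. Thus $v$ is a viscosity solution of $v_s=H(\nabla v)$. Moreover, for every $S>0$, the function $v(S-s,y)$ is a viscosity solution of $v_s=-H(\nabla v)$.

*Step 3: contradiction.* By forward uniqueness, $v=p_0\cdot y+V(s,e\cdot y)$, where $V$ is the viscosity solution of
$$V_s=h(V_z),\qquad V(0,z)=\delta\cos z .$$
Since $|V_z|\le\delta$, we may modify $h$ outside $[-\delta,\delta]$ so that it is uniformly convex or uniformly concave. In the convex case,
$$V(S,z)=\max_{z'}\Big\{\delta\cos z'-S\,h^*\Big(\frac{z'-z}S\Big)\Big\},\qquad 0\le h^*(\sigma)+h(0)\le C|\sigma-h'(0)|^2 .$$
Choosing $z'\in2\pi\mathbb Z$ nearest to $z+Sh'(0)$ shows that
$$\delta-C/S\le V(S,z)-Sh(0)\le\delta .$$
Thus $\operatorname{osc}V(S)\le C/S$. The concave case is the same, applied to $-V$.

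Now compare $v$ backward in time with the affine solutions $p_0\cdot y+H(p_0)s+c$. This gives
$$2\delta=\operatorname{osc}V(0)\le\operatorname{osc}V(S)\le C/S,$$
which is false for large $S$.

Hence the lifespan of $u_\varepsilon$ tends to zero. Proposition 6 bounds $u_\varepsilon$ and $\nabla u_\varepsilon$, and hence $Lu_\varepsilon$, up to the maximal time. By Proposition 4, $\nabla^2u_\varepsilon$ is unbounded. ∎

## 8. Proofs of Theorems A and C

**Proof of Theorem A.** Assume (a), and let $u$ be the maximal smooth solution with $\varphi\in C_b^\infty$. Proposition 6 gives (2) and controls $\|w\|$.

If $\alpha\ge1$, we next control $[w]_\beta$ for some $\beta>\alpha-1$. Under (U), this is Proposition 7 with $J=\mathbb R$. Under (N), Proposition 9 first controls $\|q\|$, and Proposition 7 then applies with a compact $J$.

For every $\alpha$, Propositions 5 and 3 now control all derivatives in terms of $\|\varphi\|$. Proposition 4 gives (b).

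For bounded uniformly continuous $\varphi$, solve (1) with data $\zeta_{1/n}*\varphi$. Under (H1), the constant in (6) depends only on the supremum norms of the solutions. These solutions therefore form a Cauchy sequence in $C([t_0,T];C_b)$. The controlled bounds are uniform in $n$, so the limit is a smooth solution for $t>t_0$. This proves (c). Uniqueness follows from (6) by letting $s\downarrow t_0$.

If (c) holds and $\varphi$ is smooth, the solution in (c) agrees initially with the local smooth solution, again by (6). So (c) implies (b). Finally, Theorem B shows that (b) implies (a). ∎

**Proof of Theorem C.** Suppose $u,w,q$ are bounded. If $\alpha\ge1$, Proposition 7 applies with a compact $J$. For every $\alpha$, Propositions 5 and 4 then allow continuation.

Now let $F$ be independent of $t$ and satisfy (H0) and (H1). Proposition 6 bounds $u$ and $w$. Applying (6) to $u$ and its time translates bounds $u_t$. Then
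$$\lambda_R|q|\le|u_t|+|F(x,u,w,0)|$$
bounds $q$. Hence (a) implies (b). The converse is Theorem B. ∎

**Recovery of Zhang's solution class.** Assume the hypotheses of [Z], with any $\alpha\in[1,2)$, and let $u$ be the smooth solution given by Theorem A. Then $|\mathcal R_1|\le C|w|+h(x)$ with $h\in L^1\cap L^\infty$. Let $a$ and $b$ denote $F_q$ and $F_p$ evaluated along $u$. For $r>1$, convexity gives, in distributions,
$$\partial_t|w|^r\le aL|w|^r+b\cdot\nabla|w|^r+C(|w|^r+|h|^r).$$

The weight $\varpi=\langle\varepsilon x\rangle^{-d-\alpha}$ satisfies $|L(a\varpi)|+|\operatorname{div}(b\varpi)|\le C\varpi$, uniformly for $0<\varepsilon\le1$. Integrate against $\varpi$, apply Gronwall's inequality and let $\varepsilon\to0$. This gives $\sup_t\|w(t)\|_{L^r}<\infty$ for all $r>1$.

Since $u$ is Lipschitz in time with values in every $C_b^n$, Gagliardo–Nirenberg interpolation gives $\nabla u\in C([0,T];W^{k,r})$ for all $k$ and all $r>1$. This is the solution class of [Z], and (2) implies the bound stated there.
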